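\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\BMOA}{BMOA}
\DeclareMathOperator{\mre}{Re}
\newcommand{\T}{\mathbb T}
\newcommand{\Tg}{\mathbf{T}_g}
\newcommand{\Hp}{\mathcal{H}^p}

\begin{document}
\title[The Carleson measure criterion for Volterra operators]{The Carleson
measure criterion for Volterra operators on Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig, Perfekt, and Seip characterized the Dirichlet series $g$ for which the
Volterra operator $\mathbf{T}_g$ is bounded on the Hardy space $\mathcal{H}^p$,
$0<p<\infty$, by a Carleson measure condition. We give a short proof of their
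theorem that uses neither square functions nor maximal functions. It rests on
the Laplacian of $|\Phi|^p$ for a vector $\Phi$ of analytic functions. Taking
for $\Phi$ the suitably damped orbit of a function under $\mathbf{T}_g$, we
obtain the necessity of the condition for all $p$ at once, while vectors with
at most two entries yield its sufficiency. The resulting constants are explicit
and of the correct order as $p\to\infty$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
The analytic functions $g$ on the unit disc for which the operator
\[T_gf(z):=\int_0^z f(w)g'(w)\,dw\]
is bounded on $H^p(\mathbb{D})$ are the same for every $0<p<\infty$: they form
the space $\BMOA(\mathbb{D})$. This is due to Pommerenke \cite{Pomm77} for
$p=2$, to Aleman and Siskakis \cite{AS95} for $p\geq1$, and to Aleman and Cima
\cite{AC01} in general. An equivalent condition is that
$|g'(z)|^2(1-|z|^2)\,dA(z)$ be a Carleson measure, and Pau \cite{Pau16} worked
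with this formulation when he extended the result to the unit ball.

For Dirichlet series $f$ and $g$, the corresponding operator is
\begin{equation} \label{eq:Tg}
	\Tg f(s):=-\int_s^{+\infty} f(w)g'(w)\,dw.
\end{equation}
The main theorem of Brevig, Perfekt, and Seip \cite[Thm.~5.1]{BPS} states that
$\Tg$ is bounded on the Hardy space of Dirichlet series $\Hp$, $0<p<\infty$,
precisely when
\begin{equation} \label{eq:carleson}
	\int_{\T^\infty}\int_0^\infty |f_\chi(\sigma)|^p\,|g_\chi'(\sigma)|^2\,
	\sigma\,d\sigma\,dm_\infty(\chi)\leq C^2\|f\|_{\Hp}^p,\qquad f\in\Hp,
\end{equation}
and that the best constant $C$ is comparable to the norm of $\Tg$. The notation
is explained in Section~\ref{sec:prelim}. In contrast with the classical case,
the condition depends on $p$. Indeed, Li and Wang \cite{LW26} have recently
constructed a symbol for which $\Tg$ is bounded on $\Hp$ only when $p$ is an
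even integer. The theorem therefore cannot be reduced to the case $p=2$, where
it is a restatement of Parseval's identity.

The proof in \cite{BPS}, modelled on that of Pau, treats four cases. Sufficiency
for $p\geq2$ and necessity for $p<2$ come from a Littlewood--Paley formula and
H\"older's inequality, in the second case after an approximation that makes the
best constant finite. The two other cases lie deeper. They require the square
function characterization of $\Hp$ from \cite{BP16}, an estimate for the
non-tangential maximal function, and a lemma that converts area integrals into
integrals over cones. Such tools also appear in the recent work of Chen, Wang,
and Yuan \cite{CWY26} on area operators and compactness, and we know of no
earlier proof of the theorem that avoids them.

Our purpose is to show that none of these three tools is needed. The
Littlewood--Paley formula holds, with the same elementary proof, for
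\emph{vectors} $\Phi$ of Dirichlet series: it compares the $p$th power of the
norm of $\Phi$ with an integral of $|\Phi|^{p-2}|\Phi'|^2$. The trouble with the
scalar formula, applied to $\Tg f$, is that it produces the weight
$|\Tg f|^{p-2}$ where \eqref{eq:carleson} calls for $|f|^{p-2}$. We remove this
mismatch by making $f$ itself an entry of $\Phi$. For the necessity of
\eqref{eq:carleson}, we take
\[\Phi=\big(f,\ \lambda^{-1}\Tg f,\ \lambda^{-2}\Tg^2f,\ \ldots\big),\qquad
\lambda>\|\Tg\|.\]
Differentiation shifts this sequence, so that
$|\Phi'|\geq\lambda^{-1}|g'||\Phi|$. Hence $|\Phi|^{p-2}|\Phi'|^2$ dominates
$\lambda^{-2}|f|^p|g'|^2$ pointwise, whatever the value of $p$. For the
sufficiency when $p<2$, we take $\Phi=(\lambda f,\Tg f)$ and use that
$|\Phi|^{p-2}\leq|\lambda f|^{p-2}$.

Several ingredients have a history. The computation behind the
Littlewood--Paley formula goes back to P.~Stein \cite{Stein33}, and its
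extension to vectors is classical (cf. \cite[Ch.~VII]{Stein70}). The scalar
formula for $\Hp$ is due to Bayart, Queff\'elec, and Seip
\cite[Thm.~5.1]{BQS16}; see also \cite{BKP24}, and see \cite{Chen24} for
Littlewood--Paley inequalities with values in Banach spaces. Placing an
auxiliary term under the power $p/2$ is similar in spirit to the proof of the
Burkholder--Davis--Gundy inequalities by Getoor and Sharpe \cite{GS72}.
Iterating the Volterra operator is the idea behind Pommerenke's proof of
exponential integrability \cite{Pomm77}. Finally, for the sufficiency when
$p\geq2$, we keep the application of H\"older's inequality from
\cite{Pau16,BPS}. What we contribute is the use of the two vectors above.

Section~\ref{sec:prelim} fixes the definitions and proves the
Littlewood--Paley formula for vectors. Section~\ref{sec:main} contains the
statement and the proof of the theorem, including the passage from polynomial
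to general symbols, and ends with two examples concerning the constants.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm or quasi-norm of $\Hp$, and $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ for the norm and the inner product of $\ell^2$. The
primes are $p_1<p_2<\cdots$, and $A\ll B$ means that $A$ is at most a constant
multiple of $B$. Given $0<p<\infty$, we set throughout
\[r:=\min(p,2)\qquad\text{and}\qquad R:=\max(p,2).\]

\section{The spaces $\Hp$ and a Littlewood--Paley formula for vectors}
\label{sec:prelim}

\subsection{Hardy spaces of Dirichlet series}
We regard a point $\chi=(\chi_j)$ of $\T^\infty$ as the completely
multiplicative function with $\chi(p_j)=\chi_j$, and we let $m_\infty$ be the
normalized Haar measure. For $f(s)=\sum_{n\geq1}a_nn^{-s}$, we write
$f(+\infty):=a_1$ and $f_\chi(s):=\sum_{n\geq1}a_n\chi(n)n^{-s}$. The space
$\Hp$ is the completion of the Dirichlet polynomials with respect to
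\[\|f\|_p:=\left(\int_{\T^\infty}|f_\chi(0)|^p\,dm_\infty(\chi)\right)^{1/p}.\]
It is thus a closed subspace of $L^p(\T^\infty)$, and each of its elements is
determined by its Dirichlet series; see \cite{Bayart02,BBSS19}.

We need one standard estimate, which serves only to give meaning to the
integrand in \eqref{eq:carleson} and to pass to limits: for all $p>0$ and
$\delta>0$,
\begin{equation} \label{eq:coeff}
	\sum_{n=1}^\infty|a_n|^2n^{-\delta}\ll\|f\|_p^2,\qquad f\in\Hp,
\end{equation}
with a constant depending on $p$ and $\delta$. This follows from the
generalized Helson inequality $\sum_n|a_n|^2/d_k(n)\leq\|f\|_{2/k}^2$ of
\cite[Sec.~2]{BBSSZ18}, where $k$ is an integer with $k\geq2/p$, and the bound
$d_k(n)\ll n^\delta$ for the $k$-fold divisor function.

We equip $X:=\T^\infty\times(0,\infty)$ with the measure
\[d\nu(\chi,\sigma):=\sigma\,d\sigma\,dm_\infty(\chi).\]
Call $f$ \emph{admissible} if the sum in \eqref{eq:coeff} is finite for every
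$\delta>0$. The series for $f_\chi(\sigma)$ and $f'_\chi(\sigma)$ then converge
in $L^2(\T^\infty)$ for each $\sigma>0$, and in $L^2(\nu)$ on each slab
$\T^\infty\times[\delta,1/\delta]$. They define functions on $X$, which we
denote simply by $f$ and $f'$. By the Rademacher--Menchoff theorem, these agree
almost everywhere with the usual pointwise sums.

Let $g(s)=\sum_{n\geq1}b_nn^{-s}$. According to \eqref{eq:Tg}, $\Tg f$ is the
Dirichlet series with constant term $0$ and derivative $fg'$, that is,
\begin{equation} \label{eq:Tgcoeff}
	\Tg f(s)=\sum_{k=1}^\infty a_k\sum_{n=2}^\infty b_n
	\frac{\log n}{\log(kn)}\,(kn)^{-s}.
\end{equation}
If $f$, $g$, and $\Tg f$ are admissible, then
\begin{equation} \label{eq:deriv}
	(\Tg f)'=fg'\qquad\text{almost everywhere on }X,
\end{equation}
because for each $\sigma>0$ the two sides are functions in $L^1(\T^\infty)$
with the same Fourier coefficients.

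\subsection{The Littlewood--Paley formula}
For a finite or infinite sequence $\Phi=(f_n)$ of admissible Dirichlet series,
we put $\Phi':=(f_n')$ and
\[J(\Phi):=\int_X|\Phi|^{p-2}|\Phi'|^2\,d\nu,\]
where the integrand is taken to be $0$ at the zeros of $\Phi$. By a
\emph{polynomial vector} we mean a finite sequence of Dirichlet polynomials, and
for such $\Phi$ we set
$\|\Phi\|_p^p:=\int_{\T^\infty}|\Phi_\chi(0)|^p\,dm_\infty(\chi)$.

\begin{lem} \label{lem:LP}
	Every polynomial vector $\Phi$ satisfies
	\[pr\,J(\Phi)\leq\|\Phi\|_p^p-|\Phi(+\infty)|^p\leq pR\,J(\Phi).\]
\end{lem}

\begin{proof}
	We may assume that $\Phi\not\equiv0$. Each $\Phi_\chi$ then has isolated
	zeros, so $\Phi\neq0$ almost everywhere on $X$. Fix $\varepsilon>0$ and
	set $U:=\varepsilon+|\Phi_\chi(s)|^2$, where $s=\sigma+it$. Since
	$\partial U=\langle\Phi'_\chi,\Phi_\chi\rangle$ and
	$\partial\overline{\partial}U=|\Phi_\chi'|^2$, the Laplacian in $s$ is
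	\[\Delta U^{p/2}=p\,U^{p/2-1}\left(2|\Phi_\chi'|^2+(p-2)
	\frac{|\langle\Phi_\chi',\Phi_\chi\rangle|^2}{U}\right).\]
	By the Cauchy--Schwarz inequality, the expression in parentheses lies
	between $r|\Phi_\chi'|^2$ and $R|\Phi_\chi'|^2$.

	A change in $t$ amounts to a rotation of $\chi$, so
	$M(\sigma):=\int_{\T^\infty}U^{p/2}\,dm_\infty$ does not depend on $t$.
	Consequently, $M''(\sigma)=\int_{\T^\infty}\Delta U^{p/2}\,dm_\infty$. As
	$M'(\sigma)=O(2^{-\sigma})$, integration by parts gives
	\[M(0)-M(+\infty)=\int_0^\infty M''(\sigma)\,\sigma\,d\sigma
	=\int_X\Delta U^{p/2}\,d\nu.\]
	The right-hand side lies between $pr$ and $pR$ times
	$\int_X(\varepsilon+|\Phi|^2)^{p/2-1}|\Phi'|^2\,d\nu$. We let
	$\varepsilon\to0$, using monotone convergence if $p\leq2$ and dominated
	convergence if $p>2$.
\end{proof}

The lower bound passes to infinite sequences by Fatou's lemma.

\begin{lem} \label{lem:seq}
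	Let $\Phi=(f_n)_{n\geq0}$ be a sequence in $\Hp$ with
	$S:=\sum_{n}\|f_n\|_p^r<\infty$. Then $|\Phi|$ and $|\Phi'|$ are finite
	almost everywhere on $X$, and $pr\,J(\Phi)\leq S^{p/r}$.
\end{lem}

\begin{proof}
	For a polynomial vector, the inequality $|\Phi|^r\leq\sum_n|f_n|^r$ and
	the triangle inequality in $L^{p/r}(\T^\infty)$ give $\|\Phi\|_p^r\leq S$,
	and we apply Lemma~\ref{lem:LP}.

	In general, choose for $0\leq n\leq k$ a Dirichlet polynomial $f_{n,k}$
	with $\|f_{n,k}\|_p\leq\|f_n\|_p$ and $\|f_n-f_{n,k}\|_p\leq1/k$, and set
	$f_{n,k}:=0$ for $n>k$. The vectors $\Phi_k:=(f_{n,k})_n$ satisfy
	$pr\,J(\Phi_k)\leq S^{p/r}$. Since $r\leq2$, we also have
	$\sum_n\|f_n-f_{n,k}\|_p^2\to0$ as $k\to\infty$. By \eqref{eq:coeff},
	both $|\Phi-\Phi_k|$ and $|\Phi'-\Phi_k'|$ therefore tend to $0$ in
	$L^2(\nu)$ on every slab, and hence almost everywhere on $X$ along a
	subsequence. Fatou's lemma completes the proof.
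\end{proof}

\section{Boundedness of $\Tg$ on $\Hp$} \label{sec:main}

\subsection{The Carleson measure criterion}
For an admissible symbol $g$, let $C(g,p)$ be the least constant in
\eqref{eq:carleson}, so that
\[C(g,p)^2=\sup_{\|f\|_p=1}\int_X|f|^p|g'|^2\,d\nu\in[0,\infty].\]
Choosing $f=1$ and using Parseval's identity, we see that
\begin{equation} \label{eq:test}
	C(g,p)^2\geq\int_X|g'|^2\,d\nu=\frac14\sum_{n=2}^\infty|b_n|^2.
\end{equation}
If $g$ is not admissible, then the last sum diverges, and accordingly we set
$C(g,p):=\infty$. We can now state \cite[Thm.~5.1]{BPS}, with explicit
constants.

\begin{thm} \label{thm:main}
	Let $0<p<\infty$ and let $g$ be a Dirichlet series. Then $\Tg$ is bounded
	on $\Hp$ if and only if $C(g,p)<\infty$. Its norm on $\Hp$ satisfies
	\begin{align}
		\tfrac12\,C(g,p)&\leq\|\Tg\|\leq p\,C(g,p), && p\geq2,
		\label{eq:large}\\
		4^{-1/p}p\,C(g,p)&\leq\|\Tg\|\leq(4/p)^{1/p}p\,C(g,p), && 0<p<2.
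		\label{eq:small}
	\end{align}
\end{thm}

When proving the upper bounds, we do not know beforehand that $\Tg f$ belongs
to $\Hp$. The next lemma, a routine use of Fej\'er means, lets us work with
polynomials only.

\begin{lem} \label{lem:fejer}
	Suppose that $\|\mathbf{T}_hf\|_p\leq\beta\,C(h,p)\|f\|_p$ for all
	Dirichlet polynomials $f$ and $h$. If $C(g,p)<\infty$, then $\Tg$ is
	bounded on $\Hp$ and $\|\Tg\|\leq\beta\,C(g,p)$.
\end{lem}

\begin{proof}
	By \eqref{eq:test}, $g$ is in $\mathcal{H}^2$. Let
	$K_N(\psi):=\prod_{j\leq N}\sum_{|k|<N}(1-|k|/N)\psi_j^k$, which is a
	probability density on $\T^\infty$, and set
	\[g_N(s):=\sum_{n=1}^\infty\gamma_N(n)b_nn^{-s},\qquad
	\gamma_N(n):=\int_{\T^\infty}K_N(\psi)\psi(n)\,dm_\infty(\psi).\]
	The numbers $\gamma_N(n)$ lie in $[0,1]$, vanish for all but finitely
	many $n$, and tend to $1$ as $N\to\infty$. Hence the $g_N$ are Dirichlet
	polynomials that converge to $g$ in $\mathcal{H}^2$. We have
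	$(g_N')_\chi(\sigma)=\int K_N(\psi)g'_{\chi\psi}(\sigma)\,dm_\infty(\psi)$,
	so Jensen's inequality and the substitution
	$\chi\mapsto\chi\overline{\psi}$ give
	\[\int_X|f|^p|g_N'|^2\,d\nu\leq\int_{\T^\infty}K_N(\psi)
	\int_X|f_{\overline{\psi}}|^p|g'|^2\,d\nu\,dm_\infty(\psi)
	\leq C(g,p)^2\|f\|_p^p.\]
	Thus $C(g_N,p)\leq C(g,p)$.

	Now let $f(s)=\sum_ka_kk^{-s}$ be a Dirichlet polynomial. Then
	$\|\mathbf{T}_{g_N}f\|_p\leq\beta\,C(g,p)\|f\|_p$ by hypothesis, while
	\eqref{eq:Tgcoeff} shows that
	\[\|\Tg f-\mathbf{T}_{g_N}f\|_2\leq\|g-g_N\|_2\sum_k|a_k|\to0.\]
	If $p\leq2$, the convergence holds also in $\Hp$. If $p>2$, a subsequence
	converges weakly in the reflexive space $\Hp$, and the limit has the same
	coefficients as $\Tg f$. In either case, $\Tg f$ is in $\Hp$ and
	$\|\Tg f\|_p\leq\beta\,C(g,p)\|f\|_p$. The resulting bounded extension to
	$\Hp$ is $\Tg$ itself, since by \eqref{eq:coeff} and \eqref{eq:Tgcoeff}
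	each coefficient of $\Tg f$ is a continuous functional of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We may assume that $g$ is not constant.

	\emph{Necessity.} Suppose that $\Tg$ is bounded on $\Hp$. Then
	$g=b_1+\Tg1$ is in $\Hp$, and so it is admissible. Put $q:=p/r$ and
	$\lambda:=(1+q)^{1/r}\|\Tg\|$. Given $f$ in $\Hp$ with $\|f\|_p=1$, we
	consider
	\[\Phi:=(f_n)_{n\geq0},\qquad f_n:=\lambda^{-n}\Tg^nf.\]
	Then $\sum_n\|f_n\|_p^r\leq\sum_n(1+q)^{-n}=1+1/q$. By \eqref{eq:deriv},
	we have $f_{n+1}'=\lambda^{-1}g'f_n$, and summing over $n$ we find that
	\[|\Phi'|^2=|f'|^2+\lambda^{-2}|g'|^2|\Phi|^2\]
	almost everywhere on $X$. Since $|f|\leq|\Phi|$, Lemma~\ref{lem:seq}
	yields
	\[\int_X|f|^p|g'|^2\,d\nu\leq\int_X|\Phi|^p|g'|^2\,d\nu
	\leq\lambda^2J(\Phi)\leq\frac{(1+q)^{2/r}(1+1/q)^q}{pr}\,\|\Tg\|^2.\]
	If $p\geq2$, the last fraction is at most $e/2<4$. If $p<2$, it equals
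	$2^{1+2/p}/p^2\leq4^{2/p}/p^2$. This proves the lower bounds in
	\eqref{eq:large} and \eqref{eq:small}.

	\emph{Sufficiency.} By Lemma~\ref{lem:fejer}, we may assume that $f$ and
	$g$ are Dirichlet polynomials, with $f\not\equiv0$ and
	$0<C:=C(g,p)<\infty$. Then $F:=\Tg f$ is a Dirichlet polynomial with
	$F(+\infty)=0$ and $F'=fg'$.

	If $p\geq2$, we apply Lemma~\ref{lem:LP} to $F$, followed by H\"older's
	inequality for the measure $|g'|^2\,d\nu$:
	\[\|F\|_p^p\leq p^2\int_X|F|^{p-2}|f|^2|g'|^2\,d\nu
	\leq p^2\big(C^2\|F\|_p^p\big)^{1-2/p}\big(C^2\|f\|_p^p\big)^{2/p}.\]
	Hence $\|F\|_p\leq pC\|f\|_p$.

	If $p<2$, we set $\lambda:=pC$ and $\Phi:=(\lambda f,F)$. Now
	$|\Phi|^{p-2}\leq|\lambda f|^{p-2}$ and
	$|\Phi'|^2=\lambda^2|f'|^2+|f|^2|g'|^2$, whence
	\[J(\Phi)\leq\lambda^pJ(f)+\lambda^{p-2}\int_X|f|^p|g'|^2\,d\nu
	\leq\lambda^p\big(J(f)+p^{-2}\|f\|_p^p\big).\]
	We use the upper bound of Lemma~\ref{lem:LP} for $\Phi$ and then the
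	lower bound for $f$, in the form $|f(+\infty)|^p+p^2J(f)\leq\|f\|_p^p$, to
	conclude that
	\[\|F\|_p^p\leq\|\Phi\|_p^p\leq\lambda^p\Big(|f(+\infty)|^p+2pJ(f)
	+\frac2p\|f\|_p^p\Big)\leq\frac4p\,(pC)^p\|f\|_p^p.\qedhere\]
\end{proof}

\subsection{The dependence on $p$}
We have not tried to optimize \eqref{eq:small}. Both bounds in
\eqref{eq:large}, however, are of the correct order as $p\to\infty$.

For the lower bound, take $g(s)=2^{-s}$, so that
\[\Tg f(s)=(\log2)\int_0^\infty2^{-s-\sigma}f(s+\sigma)\,d\sigma.\]
Horizontal translations are contractive on $\Hp$, because the function $M$ in
the proof of Lemma~\ref{lem:LP} is convex and bounded on $[0,\infty)$ and hence
decreasing. Minkowski's inequality and \eqref{eq:test} now give
$\|\Tg\|\leq1\leq2\,C(g,p)$ for every $p\geq2$.

For the upper bound, take $g(s)=-\log(1-2^{-s})$. If $m$ is odd and $k\geq1$,
then the coefficient of $(2^km)^{-s}$ in $\Tg f$ has modulus at most
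$k^{-1}\sum_{0\leq j<k}|a_{2^jm}|$. By Hardy's inequality, $\Tg$ is bounded on
$\mathcal{H}^2$, and so $C(g,2)<\infty$. As observed in \cite{BPS}, applying
\eqref{eq:carleson} to powers of $f$ shows that $C(g,p)\leq C(g,2)$ for every
even integer $p$. On the other hand, the norm of $\Tg$ on $\Hp$ satisfies
\[\|\Tg\|^p\geq\|g\|_p^p\geq\frac1\pi\int_0^1\Big(\log\frac1\theta\Big)^p\,
d\theta=\frac{\Gamma(p+1)}{\pi},\]
so that $\|\Tg\|\gg p\,C(g,p)$ for even $p$. In particular, the factor $p$ in
\eqref{eq:large} cannot be replaced by an absolute constant. Such a uniform
bound is asserted in passing in the proof of \cite[Thm.~5.3(c)]{BPS} (arXiv
version), but the conclusion drawn there needs the bound for only one exponent
at a time.

\end{document}
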